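\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Spanning trees and 5-edge-connected graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the problem, left open by Ok and Thomassen, of how few spanning trees a large 5-edge-connected multigraph can have. Every such graph on $n\ge2$ vertices has at least $5\cdot3^{n-2}$ spanning trees. Hence the least growth constant, previously known to lie between $2.75$ and $3$, is exactly $3$. For all sufficiently large $n$ the minimum is $(2n+1)3^{n-2}$, and it is attained only by the cycle in which one edge is doubled and all the others are tripled. We also prove that 5-regular 5-edge-connected graphs have exponentially more spanning trees than the extremal 6-regular 6-edge-connected graphs. The proofs bound the number of spanning trees in terms of the amount by which a graph fails to be 5-edge-connected.
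\end{abstract}

\section{Introduction}

A graph that is hard to disconnect must have many spanning trees. When the edge-connectivity $k$ is even, the least possible number is known exactly, and is attained by a cycle with all multiplicities equal to $k/2$. When $k$ is odd there is no such cycle. Ok and Thomassen \cite{OT} observed that for $k=5$ their examples grew no more slowly than the cycle with multiplicities $3,\dots,3,2$, although that graph is very nearly 6-edge-connected. Their 5-regular examples grew faster still. Here we prove that this cycle is the unique minimiser for large $n$, and that 5-regular graphs must grow faster.

In the next section we fix notation and review the known bounds. In Section 3 we define the deficiency of a graph, and in Section 4 we derive an inequality that lowers the deficiency by one. Section 5 uses this inequality to bound the number of spanning trees of all graphs of deficiency at most eight, which determines the growth constant (Theorems \ref{main} and \ref{growth}). In Section 6 we refine the argument to treat regular graphs (Theorem \ref{stab}), and in Section 7 we identify the extremal graph (Theorem \ref{extremal}).

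\section{Spanning trees and edge-connectivity}

Graphs are finite and may have parallel edges. Loops are deleted whenever they arise. We write $\tau(G)$ for the number of spanning trees of a graph $G$ with vertex set $V$, and $n=|V|$. For $Z\subset V$, the number of edges leaving $Z$ is $d(Z)$, the induced subgraph is $G[Z]$, and $G/Z$ is obtained by identifying all the vertices of $Z$. The \emph{least growth constant} for edge-connectivity $k$ is
$$c_k=\liminf_{n\to\infty}\ \min\{\tau(G)^{1/n}: G\text{ is $k$-edge-connected on $n$ vertices}\}.$$

Lower bounds in terms of degrees have been much studied. Alon \cite{A} asked for the least growth constant of connected simple regular graphs of a given degree. This was found for degree three by Kostochka \cite{K}, for degree four by Sereni and Yilma \cite{SY}, and recently for all degrees by Xu, Dong and Xu \cite{XDX}. Connected regular multigraphs were treated by Pek\'arek, Sereni and Yilma \cite{PSY}. None of these results prescribes the edge-connectivity.

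For $k$-edge-connected graphs, Ok and Thomassen \cite{OT} proved that
\begin{equation}\label{even}
\tau(G)\ge n(k/2)^{n-1},
\end{equation}
which is sharp for even $k$. For odd $k$ they showed that $c_k>k/2$, and in particular that
$$1.77<c_3\le\sqrt{2+\sqrt3}=1.93\ldots,\qquad 2.75<c_5\le3.$$
Thus $c_3<c_4=2$, while it remained undecided whether $c_5<c_6=3$. The upper bound on $c_5$ comes from the $n$-cycle with multiplicities $3,\dots,3,2$, which we denote by $C_n^*$. It has
$$\tau(C_n^*)=3^{n-1}+2(n-1)3^{n-2}=(2n+1)3^{n-2}.$$
They also reported knowing no family of 5-regular 5-edge-connected graphs with growth constant below $3.09$.

It will be convenient to divide out the expected growth, and to work with
$$\Phi(G)=\tau(G)/3^{\,n-1}.$$
A \emph{triple path} is a path in which every edge has multiplicity three. We count a single vertex as a triple path. Every triple path has $\Phi=1$.

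We shall use one elementary formula. If $v$ is a vertex of $G$ and $n\ge2$, then deleting $v$ from a spanning tree gives
\begin{equation}\label{forest}
\tau(G)=\sum_F\ \prod_{B}e(v,B).
\end{equation}
Here $F$ runs over the spanning forests of $G-v$, $B$ runs over the components of $F$, and $e(v,B)$ is the number of edges from $v$ to $B$.

\section{The deficiency of a graph}

A \emph{supplement} of $G$ is a function $\rho:V\to\mathbb Z_{\ge0}$ such that
\begin{equation}\label{supp}
d(Z)+\rho(Z)\ge5\qquad\text{for all }\ \emptyset\ne Z\subsetneq V,
\end{equation}
where $\rho(Z)=\sum_{v\in Z}\rho(v)$. We say that $\rho(v)$ \emph{units} are placed at $v$. They may be viewed as edges from $v$ to an extra vertex, a device taken from work on connectivity augmentation \cite{CS,F1}. The \emph{deficiency} $\delta(G)$ is the least value of $\rho(V)$. It vanishes exactly when $G$ is 5-edge-connected or is a single vertex. Enlarging the class of graphs to make an induction possible is also the approach of \cite{K,XDX}, where the shortfall is in the degrees.

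Applying \eqref{supp} to both sides of a cut gives
\begin{equation}\label{cut}
2d(Z)\ge10-\delta(G).
\end{equation}
So $G$ is 4-edge-connected if $\delta\le3$, 3-edge-connected if $\delta\le5$, and connected if $\delta\le8$.

Let $\rho$ be a supplement, let $e$ be an edge, and let $V=X\cup Y$ be a partition into nonempty sets. Then
\begin{align}
\delta(G-e)&\le\delta(G)+2,&\delta(G/Y)&\le\delta(G),\label{minor}\\
\delta(G[X])&\le\rho(X)+d(X),&\delta(G/Y)&\le2\rho(X).\label{side}
\end{align}
For the two inequalities on the left, place a unit at each surviving end of each deleted edge. For the second inequality in \eqref{minor}, move all the units in $Y$ to the new vertex. For the second in \eqref{side}, keep $\rho$ on $X$ and place $\rho(X)$ units at the new vertex. This suffices because every cut of $G/Y$ has one side contained in $X$, and so has at least $5-\rho(X)$ edges.

Now let $\rho$ be a minimum supplement, that is, $\rho(V)=\delta(G)$. A nonempty proper subset of $V$ is \emph{tight} if equality holds in \eqref{supp}. Every vertex with $\rho(v)>0$ lies in a tight set, since otherwise a unit could be removed. Hence, if $\delta(G)>0$, there is an inclusion-maximal tight set $X$ with $\rho(X)\ge1$. Putting $d=d(X)=5-\rho(X)$ and $Y=V\setminus X$, we find from \eqref{side} that
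\begin{equation}\label{three}
\delta(G[X])\le5,\qquad\delta(G/Y)\le10-2d,\qquad\delta(G[Y])\le\delta(G)+2d-5.
\end{equation}
Since $G/Y=G$ when $|Y|=1$, it follows that
\begin{equation}\label{two}
|Y|\ge2\quad\text{whenever}\quad\delta(G)>10-2d.
\end{equation}
If $G$ is 4-edge-connected, a tight set carries at most one unit. In that case $d=4$, and $\rho(v)\le1$ for all $v$.

\section{Splitting off at a tight cut}

To \emph{split off} two edges $wu$, $wv$ is to replace them by the edge $uv$. This operation was already used to count spanning trees in \cite{OT}. We need Mader's theorem \cite{M}, in the following form given by Frank \cite{F2}. \emph{If $w$ is a vertex of even degree in a connected graph, and no cut edge is incident with $w$, then the edges at $w$ can be split off in pairs without changing the maximum number of edge-disjoint paths between any two other vertices.}

Splitting off at a deficient vertex need not lower the deficiency, because that vertex may lie in a larger tight set. We therefore split off at a whole maximal tight set.

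\begin{lemma}\label{split}
Suppose $3\le\delta(G)\le8$. Let $\rho$ be a minimum supplement, let $X$ be a maximal tight set with $d=d(X)\in\{3,4\}$, and let $Y=V\setminus X$. There is a graph $G'$, obtained from $G[Y]$ by adding at most $d-2$ edges, with $\delta(G')\le\delta(G)-1$. If $d=4$, the restriction of $\rho$ to $Y$ is a supplement of $G'$. Moreover, writing
$$x=\Phi(G[X]),\quad h=\Phi(G/Y),\quad y=\Phi(G[Y]),\quad g=\Phi(G'),$$
we have
\begin{align}
3\Phi(G)&\ge2xg,\label{weak}\\
3\Phi(G)&\ge2x(g-y)+3hy.\label{strong}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ be the vertex of $G/X$ that represents $X$. Form a graph $K$ from $G/X$ by adding a vertex $r$, joined to each $v\in Y$ by $\rho(v)$ edges and to $w$ by $\rho(X)-1=4-d$ edges. Then $w$ has degree four, and $r$ has degree $\delta(G)-1\ge2$.

Every other cut of $K$ has at least five edges. To see this, consider the side that does not contain $r$. If it avoids $w$, we apply \eqref{supp}. If it contains $w$, it corresponds to a proper subset of $V$ strictly containing $X$. That set is not tight, so the loss of one unit leaves at least five.

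Thus $K$ has no cut edge, and any two vertices of $Y$ are joined by five edge-disjoint paths. Apply Mader's theorem at $w$, and let $G'$ be the resulting graph on $Y$. Exactly $d-2$ of the two pairs avoid $r$. The $\delta(G)-1$ edges at $r$ define a supplement of $G'$, which agrees with $\rho$ when $d=4$.

We claim that
\begin{equation}\label{pinch}
\tau(G/X)\ge2\tau(G')+(d-2)\tau(G[Y]).
\end{equation}
For a spanning forest $F$ of $G[Y]$, let $N(F)$ be the number of ways to complete $F$ to a spanning tree of $G'$ by adding new edges. Then $\tau(G')=\sum_FN(F)$. Let $\Pi(F)$ be the corresponding product in \eqref{forest}, taken at $w$ in $G/X$. If $F$ is a tree, then $N=1$ and $\Pi=d=2N+(d-2)$. Otherwise $N\le2$. If $N=1$, every component receives an edge from $w$ and there are at most $d-1$ components, so $\Pi\ge2$. If $N=2$, there are two components joined by two new edges, so $\Pi=4$. Summing over $F$ proves \eqref{pinch}.

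Exactly $\tau(G[X])\tau(G/X)$ spanning trees of $G$ restrict to a tree on $X$. With \eqref{pinch}, this gives \eqref{weak}. Likewise $\tau(G[Y])\tau(G/Y)$ spanning trees restrict to a tree on $Y$, and $d\,\tau(G[X])\tau(G[Y])$ do both. By inclusion--exclusion and \eqref{pinch},
$$\tau(G)\ge2\tau(G[X])\bigl(\tau(G')-\tau(G[Y])\bigr)+\tau(G/Y)\tau(G[Y]).$$
Dividing by $3^{n-2}$ gives \eqref{strong}.
\end{proof}

\section{Connections between deficiency and the number of spanning trees}

Define
$$b_0=b_1=b_2=\frac53,\quad b_3=\frac{13}9,\quad b_4=\frac76,\quad b_j=\frac89\Bigl(\frac{16}{27}\Bigr)^{j-5}\quad(5\le j\le8).$$
Numerically, $b_6=0.52674\ldots$, $b_7=0.31214\ldots$ and $b_8=0.18497\ldots$. We call $G$ a \emph{spindle} if $\delta(G)=4$, $G$ has two vertices of degree three, and $G$ is not a triple path. For $\delta(G)\le8$ put
$$b(G)=\begin{cases}1&\text{if $G$ is a triple path},\\10/9&\text{if $G$ is a spindle},\\4/3&\text{if $G$ is a quadruple edge or a doubled triangle},\\b_{\delta(G)}&\text{otherwise}.\end{cases}$$
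The quadruple edge has deficiency two, and the doubled triangle has deficiency three.

\begin{theorem}\label{main}
If $\delta(G)\le8$, then $\Phi(G)\ge b(G)$.
\end{theorem}

The proof, by induction on the number of vertices plus edges, occupies the rest of this section. We may assume that $G$ is not a triple path. Throughout, $\delta=\delta(G)$ and $\rho$ is a minimum supplement.

\subsection{Small graphs}

Two vertices joined by $m$ edges have $\Phi=m/3$ and $\delta=\max(10-2m,0)$, and the theorem holds for every $m\ge1$. Next let $n=3$ and $\delta\le3$, with multiplicities $p\le q\le r$. Then $p+q\ge4$ and $\tau=pq+r(p+q)$. The doubled triangle has $\tau=12$. In every other case $r\ge3$, and $\tau$ is at least $16$, $15$ or $16$ according as $p=0$, $p=1$ or $p\ge2$. So $\Phi\ge5/3$.

From now on $n\ge3$, and $n\ge4$ if $\delta\le3$.

\subsection{Deficiency at most two}\label{s2}

All degrees are at least four, and at most two of them equal four. As $G$ is connected, we can choose an edge $e$ that is incident with a vertex of minimum degree and has an end of degree at least five. Then $G-e$ has deficiency at most four and at most one vertex of degree three. The graph $G/e$ has deficiency at most two and at least three vertices. Deletion and contraction give
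\begin{equation}\label{dc}
\Phi(G)=\Phi(G-e)+\tfrac13\Phi(G/e)\ge\frac76+\frac59=\frac{31}{18}>\frac53.
\end{equation}

\subsection{Numerical form of the splitting inequality}\label{snum}

Suppose that Lemma \ref{split} applies and that $|Y|\ge2$. The induction hypothesis then covers all four graphs in \eqref{strong}. Let $x_0,h_0,y_0,g_0$ be positive lower bounds for $x,h,y,g$, with $3h_0\ge2x_0$. Since $g\ge y$, we may substitute first for $x$ and $h$, and then for $g$ and $y$, to obtain
\begin{equation}\label{sub}
3\Phi(G)\ge2x_0g_0+(3h_0-2x_0)y_0.
\end{equation}

By \eqref{three} we always have $x\ge8/9$. Let $d=4$. If $|X|=1$, then $(x,h)=(1,4/3)$. Otherwise $G/Y$ has at least three vertices and deficiency at most two, so $h\ge5/3$. Let $d=3$. If $G/Y$ is a triple path, the vertex representing $Y$ is one of its ends, so $G[X]$ is also a triple path and $(x,h)=(1,1)$. Otherwise $h\ge10/9$, since $\delta(G/Y)\le4$.

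Thus $3\Phi(G)\ge A$ in the first alternative and $3\Phi(G)\ge B$ in the second, where
\begin{align*}
A&=2g_0+2y_0,&B&=(16g_0+29y_0)/9&&\text{if }d=4,\\
A&=2g_0+y_0,&B&=(16g_0+14y_0)/9&&\text{if }d=3.
\end{align*}
The values that we need are collected below, with decimals rounded down.
$$
\begin{array}{c|cc|cc|cc|c}
\text{row}&\delta&d&g_0&y_0&A&B&3b_\delta\\\hline
1&3&4&5/3&b_6&4.386&4.660&13/3\\
2&3&4&4/3&2/3&\text{not needed}&4.518&13/3\\
3&4&4&13/9&b_7&3.513&3.573&7/2\\
4&4&4&4/3&4/9&3.555&3.802&7/2\\
5&4&3&4/3&8/9&3.555&3.753&7/2\\
6&5&4&7/6&b_8&2.703&2.670&8/3\\
7&5&3&10/9&b_6&2.748&2.794&8/3\\
8&5&3&1&2/3&8/3&2.814&8/3
\end{array}
$$
The entry $A$ in row 8 equals $3b_\delta$. Every other entry $A$ or $B$ exceeds $1.001\cdot3b_\delta$.

\subsection{Deficiency three}

Here $G$ is 4-edge-connected. Take a maximal tight set $X$ carrying a unit. Then $d=4$, and $|Y|\ge2$ by \eqref{two}. We have $\delta(G')\le2$ and $\delta(G[Y])\le6$. If $|Y|\ge3$, row 1 applies. If $|Y|=2$, then $G'$ has at least four edges, $G[Y]$ has at least two, and $|X|\ge2$. So entry $B$ of row 2 applies.

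\subsection{Deficiency four}\label{s4}

Suppose first that $G$ is 4-edge-connected, and choose $X$ as before. Then $d=4$, $|Y|\ge2$, $\delta(G')\le3$ and $\delta(G[Y])\le7$. Row 3 applies unless $G'$ is a quadruple edge or a doubled triangle. Removing at most two edges from these graphs leaves at least two and four spanning trees respectively. So $y\ge4/9$ in both cases, and row 4 applies.

Now suppose that $G$ has a cut of three edges. Each side carries exactly two units, and so is tight. Extend each side to a maximal tight set. Both of these sets have $d=3$, by \eqref{cut}. If either has a complement $Y$ with $|Y|\ge2$, then $\delta(G')\le3$ and $\delta(G[Y])\le5$, and row 5 applies.

Otherwise the two complements are single vertices $s\ne t$ of degree three. Then $G$ is a spindle with $\rho(s)=\rho(t)=2$, and we must show that $\Phi(G)\ge10/9$. Let $tu_1,tu_2,tu_3$ be the edges at $t$, and let $H=G-t$. Two units at $s$ and one at each $u_i$ form a supplement of $H$, so $\delta(H)\le5$.

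Call two vertices \emph{linked} if no cut of fewer than five edges separates them. This is an equivalence relation. If $u_1,u_2,u_3$ are all linked, their three units can be replaced by two units at $u_1$, so that the deficiency is at most four. Indeed, a set $Z$ with $d(Z)<5$ contains all of the $u_i$ or none. If it contains all, its complement carries at most two units, so $d(Z)\ge3$. The same argument applies after identifying vertices of $H$.

Apply \eqref{forest} at $t$. A forest with two components contributes the number of pairs $i<j$ for which it separates $u_i$ from $u_j$. The number of such forests separating two given distinct vertices is the number of spanning trees after their identification. Keeping only some of the terms, we get
\begin{equation}\label{end}
\Phi(G)\ge\Phi(H)+\frac19\sum_{\substack{i<j\\u_i,u_j\text{ not linked in }H}}\Phi(H/\{u_i,u_j\}).
\end{equation}
There are three possibilities.
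\begin{itemize}
\item[(i)] No pair is linked. The sum has three terms, each at least $8/9$, so $\Phi(G)\ge32/27$.
\item[(ii)] Exactly one pair is linked. The sum has two terms. In both graphs all the $u_i$ are linked, so each term is at least $1$. Hence $\Phi(G)\ge8/9+2/9=10/9$.
\item[(iii)] All pairs are linked. Then $\delta(H)\le4$. If $H$ were a triple path, the $u_i$ would coincide and $G$ would be a tripled tree. As each leaf needs two units, $G$ would be a triple path, which we have excluded. Hence $\Phi(G)\ge\Phi(H)\ge10/9$.
\end{itemize}

\subsection{Deficiency five}

If $G$ is 4-edge-connected, take a maximal tight set carrying a unit. Then $d=4$, $|Y|\ge2$, $\delta(G')\le4$ and $\delta(G[Y])\le8$. The supplement $\rho|_Y$ of $G'$ has at most one unit at each vertex, so all degrees in $G'$ are at least four. Therefore $g\ge7/6$, and row 6 applies.

Otherwise there is a cut of three edges, one side of which carries exactly two units. Extend that side to a maximal tight set. Then $d=3$, and $|Y|\ge2$ by \eqref{two}. Also $\delta(G')\le4$ and $\delta(G[Y])\le6$. Row 7 applies unless $G'$ is a triple path. In that case $G[Y]$ is a triple path with at most one edge removed, so $y\ge2/3$ and row 8 applies.

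\subsection{Deficiency six, seven and eight}\label{s6}

Take any maximal tight set $X$ with $\rho(X)\ge1$, so that $x=\Phi(G[X])\ge8/9$. If $d=3$ or $4$, then \eqref{weak} gives
\begin{equation}\label{geom}
\Phi(G)\ge\frac23\cdot\frac89\,b_{\delta-1}=b_\delta.
\end{equation}
If $d\le2$, we use $\tau(G)\ge d\,\tau(G[X])\tau(G[Y])$. For $d=2$ we have $\delta(G[Y])\le\delta-1$ by \eqref{three}, and \eqref{geom} follows again. For $d=1$ we have $\delta=8$ by \eqref{cut} and $\delta(G[Y])\le5$, so $\Phi(G)\ge64/243>b_8$.

This completes the proof of Theorem \ref{main}. Taking $\delta=0$, and recalling the graph $C_n^*$, we arrive at the following result.

\begin{theorem}\label{growth}
Every 5-edge-connected graph on $n\ge2$ vertices has at least $5\cdot3^{n-2}$ spanning trees. Consequently $c_5=c_6=3$.
\end{theorem}

\section{Stability and regular graphs}

Most of the inequalities above are strict, and we can turn the margin into an exponential gain. Call a vertex \emph{plain} if it has at most two neighbours and is joined to each of them by exactly three edges. Let $\nu(G)$ be the number of vertices that are not plain, and put $\gamma=1.001^{1/120}$. We shall prove that, for $\delta(G)\le8$,
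\begin{equation}\label{weighted}
\Phi(G)\ge b(G)\,\gamma^{\nu(G)-a(G)}.
\end{equation}
Here $a(G)=16$ for spindles, $a(G)=8$ for all other graphs with $\delta\le5$, and $a(G)=24,40,56$ for $\delta=6,7,8$. Distinct values of $b$ differ by a factor of at least $1.05$, so the constants $b\gamma^{-a}$ are ordered in the same way as the constants $b$.

If $\nu=\nu(G)\le8$, then \eqref{weighted} follows from Theorem \ref{main}. This covers triple paths and the small graphs. For $\nu>8$ we repeat the induction of Section 5. We first check that each reduction loses at most eight non-plain vertices.
\begin{itemize}
\item In \eqref{dc}, deleting $e$ affects only its ends. Any other vertex that becomes plain in $G/e$ is a common neighbour of the ends, and has degree at most six. If there is such a vertex, then by the choice of $e$ one end has degree at most six, so there are at most five common neighbours. Hence $\nu(G/e)\ge\nu-7$.
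\item In \eqref{end}, only $t$, the $u_i$, and the common neighbours in $H$ of the identified pair are affected. A pair that is not linked has at most four common neighbours.
\item For a tight cut, let $\nu_X$ and $\nu_Y$ count the non-plain vertices of $G$ in $X$ and $Y$ that meet no edge of the cut. Then $\nu_X+\nu_Y\ge\nu-8$. The graphs $G[X]$ and $G/Y$ have at least $\nu_X$ non-plain vertices, and $G[Y]$ and $G'$ have at least $\nu_Y$.
\end{itemize}

In \eqref{sub} we may therefore multiply $x_0,h_0$ by $\gamma^{\nu_X-56}$ and $g_0,y_0$ by $\gamma^{\nu_Y-56}$. This is also valid for the bounds that were read off from an explicit graph, since the relevant count $\nu_X$ or $\nu_Y$ is then at most three. So every numerical lower bound for $\Phi(G)$ in the inductive steps of Section 5 remains true after multiplication by $\gamma^{\nu-120}=\gamma^\nu/1.001$. This proves \eqref{weighted} whenever that bound was at least $1.001\,b(G)$. The remaining steps are the following four.
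\begin{itemize}
\item In entry $A$ of row 8, both $G/Y$ and $G'$ are triple paths. Then $\nu_X=\nu_Y=0$ and $\nu\le8$, a case already settled.
\item In case (ii) of Section \ref{s4}, the ordering of the constants gives
$$\Phi(G)\ge\tfrac89\gamma^{\nu-16}+\tfrac29\gamma^{\nu-16},$$
which is the required bound for a spindle.
\item In case (iii) of Section \ref{s4}, we have $b(H)\ge7/6$ unless $H$ is a spindle. If it is, its vertices of degree three are $s$ and $u_1$, because these carry a supplement. Then $u_1$ is linked only to itself, so $u_1=u_2=u_3$. Thus $t$ is plain, and $u_1$ is plain in $G$ exactly when it is plain in $H$. So $\nu(G)=\nu(H)$, and the bound for $H$ gives the bound for $G$.
\item In \eqref{geom}, the factor from $G[X]$ costs $8$ in the exponent and the cut costs another $8$. This is the increase in $a$ from deficiency $\delta-1$ to deficiency $\delta$.
\end{itemize}
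This proves \eqref{weighted}. A vertex of degree five is never plain, so we obtain:

\begin{theorem}\label{stab}
If $\delta(G)\le6$, then $\Phi(G)\ge\frac12\gamma^{\nu(G)}$. Every 5-regular 5-edge-connected graph on $n$ vertices has at least $\frac12(3\gamma)^n$ spanning trees.
\end{theorem}

By \eqref{even}, the minimum for 6-regular 6-edge-connected graphs is $n3^{n-1}$. Raising both the degree and the connectivity from five to six therefore lowers the minimum by an exponential factor, as the examples of \cite{OT} suggested.

For comparison, take the doubled cycle on $n=2m\ge6$ vertices and add the chords $\{2j,2j+3\}$. This graph is 5-regular. It is 5-edge-connected because some chord leaves every proper arc of the cycle. The Fourier transform of its Laplacian has determinant
$$25-|2z^{-1}+2+z|^2=2\,(2-z-z^{-1})(5+z+z^{-1}),\qquad z^m=1.$$
The Mahler measure of this polynomial is $5+\sqrt{21}$, so by the matrix-tree theorem the growth constant is $\sqrt{5+\sqrt{21}}=3.0955\ldots$. This is in line with the figure reported in \cite{OT}.

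\section{The extremal cycle}

We first examine the graphs that remain when the interior of a triple path is cut out of a 5-edge-connected graph.

\begin{lemma}\label{gap}
Suppose that three units at $s$ and three at $t$ form a supplement of $H$, where possibly $s=t$. Then $\Phi(H)\ge20/27$, unless $H$ is a triple path from $s$ to $t$ with one edge removed.
\end{lemma}

\begin{proof}
A cut that does not separate $s$ from $t$ has at least five edges, and a cut that does has at least two. If there is no cut of two edges, then two units at each of $s$ and $t$ suffice, and $\Phi(H)\ge1$ by Theorem \ref{main}.

Otherwise let $x_1y_1,x_2y_2$ be a cut with sides $X\ni s,x_1,x_2$ and $Y\ni t,y_1,y_2$. A nonempty set $Z\subset X\setminus\{s\}$ is left by at least five edges of $H$, and so by at least three edges of $H[X]$. Hence two units at $s$ and one at each of $x_1,x_2$ form a supplement of $H[X]$. The same holds on the other side. By Theorem \ref{main},
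$$\Phi(H)\ge\tfrac23\,\Phi(H[X])\,\Phi(H[Y])\ge\tfrac23\cdot\tfrac{10}9,$$
unless both sides are triple paths. Each end of a nontrivial triple path needs two units. So in that case $H[X]$ runs from $s$ to $x_1=x_2$, and $H[Y]$ from $t$ to $y_1=y_2$.
\end{proof}

Now let $n$ be large, and let $G$ be 5-edge-connected with
\begin{equation}\label{small}
\Phi(G)\le\Phi(C_n^*)=\frac{2n+1}3<n.
\end{equation}
Each plain vertex has exactly two neighbours. The tripled cycle has $\Phi=n$, so $\nu=\nu(G)\ge1$. Call the set of edges joining two adjacent vertices a \emph{bundle}. The bundles are partitioned into \emph{threads}. A thread is a path of bundles, possibly closed, whose interior vertices are plain and whose ends are not. The threads are the edges of a connected graph $\Sigma$ on the $\nu$ non-plain vertices, in which we retain loops.

Let $\ell_P$ be the number of bundles in a thread $P$, let $\ell=\max\ell_P$, and let $M$ be the number of threads with $\ell_P\ge2$. Then $n\le(\nu+M)\ell$. A thread with $\ell_P\ge2$ consists of triple bundles, so it is not a cut edge of $\Sigma$. Let $H_P$ be obtained from $G$ by deleting its interior vertices. Then $H_P$ satisfies the hypothesis of Lemma \ref{gap}, with $s,t$ the ends of $P$. The spanning trees that avoid one bundle of $P$ contribute $\ell_P\Phi(H_P)$ to $\Phi(G)$. Applying Theorem \ref{stab} to $H_P$ for a longest thread, or to $G$ if $\ell=1$, we get
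\begin{equation}\label{first}
\Phi(G)\ge\tfrac12\,\ell\,\gamma^{\nu-2}.
\end{equation}

Next let $S$ be a spanning tree of $\Sigma$. Count the spanning trees of $G$ that use every bundle of the threads in $S$ and avoid exactly one bundle of every other thread. This gives
\begin{equation}\label{second}
\Phi(G)\ge3^{1-\nu}\prod_{P\notin S}\ell_P.
\end{equation}
When $\ell\ge2$ we may choose $S$ to avoid a longest thread. So in all cases $\Phi(G)\ge\ell\,2^M6^{-\nu}$. Together with \eqref{small} and \eqref{first}, this yields
$$2^M\le6^\nu(\nu+M),\qquad\gamma^{\nu-2}\le2(\nu+M).$$
The first inequality gives $M=O(\nu)$, and the second then bounds $\nu$. Hence $\nu+M\le C$ for an absolute constant $C$, and $\ell\ge n/C$.

Call a thread \emph{long} if it has more than $C3^C$ bundles. For large $n$ a longest thread $P$ is long, and the lengths of the long threads sum to $n-O(1)$. Let $Q$ be another long thread. If some spanning tree of $\Sigma$ avoided both $P$ and $Q$, then \eqref{second} would give $\Phi(G)>n$. Since neither is a cut edge, $\{P,Q\}$ is a cut of $\Sigma$. The symmetric difference of two distinct cuts is a cut, so any two long threads form a cut of $\Sigma$.

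It follows that no spanning tree of $G$ avoids bundles in two different long threads. Therefore
$$\Phi(G)\ge\sum_{Q\text{ long}}\ell_Q\,\Phi(H_Q).$$
If some $H_Q$ is the exceptional graph of Lemma \ref{gap}, then $G=C_n^*$. Otherwise $\Phi(G)\ge\frac{20}{27}n-O(1)$, which contradicts \eqref{small} for large $n$. We have proved:

\begin{theorem}\label{extremal}
For all sufficiently large $n$, every 5-edge-connected graph on $n$ vertices satisfies
$$\tau(G)\ge(2n+1)\,3^{n-2},$$
with equality if and only if $G$ is isomorphic to $C_n^*$.
\end{theorem}

Some restriction on $n$ is necessary. The doubled 4-cycle with its two diagonals added is 5-edge-connected and has $72$ spanning trees, whereas $\tau(C_4^*)=81$.

\section{Conclusion}

We have shown that the least growth constant for spanning trees of 5-edge-connected graphs is $3$, and that $C_n^*$ is the unique minimiser for large $n$. We have also shown that the constant for 5-regular 5-edge-connected graphs is strictly greater than $3$. We have not determined that constant, which is at most $\sqrt{5+\sqrt{21}}$, nor the least $n$ from which Theorem \ref{extremal} holds.

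The argument does not carry over unchanged to odd $k\ge7$. One would want the factor $2$ in \eqref{pinch} to become $(k-1)/2$. But when a vertex of degree six is split off and the new edges form a triangle, the ratio of the numbers of spanning trees can be as small as $8/3$.

\end{document}
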